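\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title[Finite-time touchdown in the air-cushioning model]{Finite-time touchdown of an inviscid drop\\ in the air-cushioning model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in the air-cushioning model of Smith, Li, and Wu, an inviscid drop without surface tension reaches a solid wall in finite time, although the gas in between is viscous, incompressible, and subject to the no-slip condition. The result covers planar and axisymmetric drops, every gas viscosity, and localized symmetric disturbances of any size. An undisturbed drop touches down within $O(\St^{2/3})$ of the time of free impact and within $O(\St^{1/3})$ of the axis, uniformly in the release height, where $\St$ is the Stokes number. Touchdown in this model had previously been supported by computations and formal asymptotics.
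\end{abstract}

\maketitle

\section{Introduction}
We study the air-cushioning model of drop impact,
\begin{equation}\label{eq:model}
\begin{split}
&h_{tt}=\Lambda p,\\
&\eps h_t=\nabla\cdot(h^3\nabla p),\\
&p\to0\quad\text{as }|x|\to\infty,
\end{split}
\end{equation}
for $x\in\R^n$ with $n=1$ or $n=2$, where $\Lambda=(-\Delta)^{1/2}$. Here $h>0$ is the thickness of the gas film between a falling drop and a flat wall, and $p$ is the pressure in the film. The first equation gives the acceleration of the nearly flat bottom of an inviscid liquid. The second is the Reynolds lubrication equation for an incompressible gas with no slip on either side. In units given by the radius $R_0$, the speed $V_0$, and the density $\rho_l$ of the drop, one has $\eps=12\,\St$, where $\St=\mu_g/(\rho_lV_0R_0)$ and $\mu_g$ is the viscosity of the gas. The planar model ($n=1$) was derived by Smith, Li, and Wu \cite{SLW}, and the model for a three-dimensional drop ($n=2$) by Hicks and Purvis \cite{HP}.

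The role of the gas in drop impact has been studied intensively since Xu, Zhang, and Nagel \cite{XZN} observed that lowering the ambient pressure suppresses splashing; see the review \cite{JT}. A basic question about \eqref{eq:model} is whether the drop reaches the wall at all. The computations in \cite{SLW,HP} indicate that the bottom of the drop develops a dimple whose rim touches down in finite time. Mandre, Mani, and Brenner \cite{MMB09,MMB10} described an apparently self-similar approach to contact, and found that an incompressible gas acts on the vertical scale $\St^{2/3}$ and the horizontal scale $\St^{1/3}$. Duchemin and Josserand \cite{DJ} observed a finite-time singularity when the liquid is described by the full potential flow equations. The outcome is sensitive to the modeling: with surface tension, computed drops delay or avoid contact \cite{PS,MMB09,DJ}, and real drops skate on a film of air before they wet the wall \cite{Kol}. Touchdown is also the starting point of post-impact theories such as \cite{Moore}. All of the evidence for it in \eqref{eq:model} is numerical or formal. To our knowledge, it has not been proved for any solution.

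The rigorous theory of related problems points the other way. A disk or a ball falling through an incompressible viscous fluid with no-slip conditions does not reach a flat wall in finite time, as shown by Hillairet \cite{Hil} and by Hillairet and Takahashi \cite{HT}. Grandmont and Hillairet \cite{GH} proved the absence of contact for a damped elastic beam. Contact has been obtained by roughening the body \cite{GVH} or by allowing the fluid to slip \cite{GVHW,TW}.

In this paper, we prove that touchdown does occur in \eqref{eq:model}. Near its lowest point the drop is a paraboloid that falls with unit speed, so we write
\begin{equation}\label{eq:ansatz}
h(x,t)=\frac{r^2}{2}-t+w(x,t),\qquad r=|x|.
\end{equation}
Without the gas, an undisturbed drop would hit the wall at $t=0$. Let $\X$ be the space of radial functions in the Sobolev space $W^{3,4}(\R^n)$, where radial means even if $n=1$. Functions in $\X$ are of class $C^2$ and vanish at infinity together with their first two derivatives. By a \emph{solution} on a time interval $I$ we mean a function $h>0$ of the form \eqref{eq:ansatz} with $w\in C^2(I;\X)$ that satisfies \eqref{eq:model} with a radial pressure $p(\cdot,t)\in C^2(\R^n)$.

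\begin{theorem}\label{thm:main}
Let $n\in\{1,2\}$, $\eps>0$, and $t_0\in\R$. Let $a,b\in\X$ be such that $r^2/2-t_0+a>0$ on $\R^n$ and $rb_r\to0$ as $r\to\infty$. Then \eqref{eq:model} has a unique maximal solution on an interval $[t_0,T)$ with $w(\cdot,t_0)=a$ and $w_t(\cdot,t_0)=b$, and the following hold.
\begin{enumerate}
\item The time $T$ is finite.
\item The drop touches down at time $T$. More precisely, there are $R,c>0$ such that $h\geq cr^2$ for $r\geq R$ and $t<T$, while
\[\liminf_{t\to T}\ \min_{|x|\leq R}h(x,t)=0.\]
Moreover, $\int_t^T\|\Delta p(\cdot,s)\|_{L^\infty}\dd s=\infty$ for every $t<T$.
\item If $a=b=0$, then $|T|\leq C\eps^{2/3}$ and one can take $R=C\eps^{1/3}$, where $C$ is an absolute constant. In particular, $C$ does not depend on the release height $|t_0|$.
\item There is a unique maximal solution on an interval $(-\infty,T)$ such that $\|w\|_{\X}+\|w_t\|_{\X}\to0$ as $t\to-\infty$. The conclusions of \textup{(1)--(3)} hold for this solution as well.
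\end{enumerate}
\end{theorem}

Part (4) concerns the drop that arrives from infinitely far away, which is the problem usually computed. The exponents in (3) are those predicted in \cite{MMB09}. They are dictated by the scaling \eqref{eq:scaling}, which maps the solutions in (4) for different values of $\eps$ to one another.

Our proof does not construct a profile for the singularity. It rests on a comparison with Wagner's theory of impact without gas \cite{Wag,HOW}, in which the liquid wets a ball of radius proportional to $\sqrt t$, and the gap opens like $d^{1/2}$ at distance $d$ ahead of the edge of this ball. A solution that stayed positive would have to round off this moving edge. Heuristically, rounding it at a scale $\rho$ requires a pressure gradient of order $\rho^{-3/2}$ over a length $\rho$ and a time $\rho$, which contributes $\rho^{1/2}$ to $\iint h^3|\nabla p|^2$. The energy identity limits this integral to $O(\eps)$, so near most radii only a small multiple of $\rho$ is available. We make this precise by constructing a moving barrier that jumps over the exceptional radii. As long as $h$ is positive, the square-root opening persists ahead of the barrier. However, the barrier moves more slowly than Wagner's edge, and an integral identity gives a contradiction once it has been overtaken.

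The method has limitations. It gives neither the rate at which the gap closes nor the position of the contact inside the ball $|x|\leq R$. In particular, we do not exclude contact on the axis, so the entrapment of a bubble seen in \cite{SLW,HP} is not proved here. We also do not treat drops without symmetry, and our statements concern the reduced model \eqref{eq:model}, not the full two-phase flow.

Section \ref{sec:equations} solves \eqref{eq:model} locally in time and derives three identities. Section \ref{sec:barrier} carries out the barrier argument when $\eps$ and the data are small. Section \ref{sec:scales} removes the smallness by rescaling and ends with the proof of Theorem \ref{thm:main}. The appendix collects the facts about $\Lambda$ that we use.

\section{Equations for the gap and the pressure}\label{sec:equations}
We identify radial functions with functions of $r$, and we denote by $B_A$ the ball of radius $A$ centered at the origin. For an interval $J\subset(0,\infty)$, the norm of $L^q(J)$ is always taken with respect to $\mathrm{d}r$. The symbol $C_h$ denotes a constant that may depend on $\eps$, the solution, and the time interval. The symbols $C$, $\lesssim$, and $\gtrsim$ are reserved for absolute constants.

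\subsection{Local solutions}
Integrating the Reynolds equation over $B_r$ gives
\begin{equation}\label{eq:gradp}
\nabla p=\frac{\eps x}{h^3}\Big(\bM(w_t)-\frac1n\Big),\qquad \bM(u)(x):=\int_0^1u(\theta x)\,\theta^{n-1}\dd\theta.
\end{equation}
By Minkowski's inequality, $\bM$ is bounded on $L^\infty(\R^n)$ and on each $W^{k,4}(\R^n)$. With the Riesz transform $\cR=-\nabla\Lambda^{-1}$ we have $\Lambda p=\cR\cdot\nabla p$. Hence \eqref{eq:model} is equivalent to an ordinary differential equation in $\X$:
\begin{equation}\label{eq:ode}
w_{tt}=\Phi(t,w,w_t):=\eps\,\cR\cdot\Big[\frac{x}{h^3}\Big(\bM(w_t)-\frac1n\Big)\Big].
\end{equation}

\begin{proposition}\label{prop:local}
Let $a,b\in\X$ with $r^2/2-t_0+a>0$. There is a unique maximal solution on an interval $[t_0,T)$ with $w(\cdot,t_0)=a$ and $w_t(\cdot,t_0)=b$. If $T<\infty$, then
\[\inf_{\R^n\times[t_0,T)}\frac{h}{1+r^2}=0.\]
\end{proposition}

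\begin{proof}
Write
\[\frac{x}{h^3}=\frac{x}{(1+r^2)^3}\Big(\frac12+\frac{w-t-1/2}{1+r^2}\Big)^{-3}.\]
For $w\in\X$, the condition $h>0$ is equivalent to $\inf_x h/(1+r^2)>0$, so it defines an open subset of $\R\times\X\times\X$. The space $W^{3,4}(\R^n)$ is a Banach algebra on which $\cR$ is bounded. Thus $\Phi$ is locally Lipschitz from this open set into $\X$, and Picard's theorem gives the maximal solution.

Suppose that $T<\infty$ and that $h/(1+r^2)$ is bounded below by a positive constant on $[t_0,T)$. Put $E_k=\|w\|_{W^{k,4}(\R^n)}+\|w_t\|_{W^{k,4}(\R^n)}$. First, $\|\Phi\|_{L^4(\R^n)}\leq C_h(1+E_0)$, so $E_0$ is bounded by Gr\"onwall's inequality. Next,
\[|\nabla(xh^{-3})|\leq C_h\big((1+r)^{-6}+r(1+r)^{-8}|\nabla w|\big),\]
and H\"older's inequality gives $r|\bM(w_t)|\lesssim r^{1-n/4}E_0$. Therefore $\|\Phi\|_{W^{1,4}(\R^n)}\leq C_h(1+E_1)$, and $E_1$ is bounded. In particular, $w$ and $w_t$ are bounded in $L^\infty$. Moser's product and composition inequalities now give $\|\Phi\|_{\X}\leq C_h(1+E_3)$. Hence $E_3$ and $\|w_{tt}\|_{\X}$ are bounded. As $t\to T$, the triple $(t,w,w_t)$ then converges to a point of the open set above, which contradicts the maximality of $T$.
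\end{proof}

We will often use the Reynolds equation in the form
\begin{equation}\label{eq:lap}
\Delta p=p_{rr}+\frac{n-1}{r}p_r=\frac{\eps h_t}{h^3}-\frac{3h_r}{h}p_r.
\end{equation}
By \eqref{eq:gradp} and \eqref{eq:lap}, on each compact subinterval of $[t_0,T)$ we have
\begin{equation}\label{eq:decay}
(1+r)^4|p|+(1+r)^5|p_r|+(1+r)^6|\Delta p|\leq C_h.
\end{equation}
Finally, if $(h,p)$ solves \eqref{eq:model} and $L>0$, then
\begin{equation}\label{eq:scaling}
h^L(x,t)=L^{-2}h(Lx,L^2t),\qquad p^L(x,t)=L\,p(Lx,L^2t)
\end{equation}
solves \eqref{eq:model} with $\eps$ replaced by $\eps/L^3$. The form \eqref{eq:ansatz} is preserved, and the data $(t_0,a,b)$ become $(t_0/L^2,\,L^{-2}a(L\,\cdot),\,b(L\,\cdot))$.

\subsection{Integration in time}
As is customary in impact theory (see, e.g., \cite{HOW}), we introduce the pressure impulse and its time integral, which is the displacement potential up to sign:
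\[\Pi(x,t):=\int_{t_0}^tp(x,s)\dd s,\qquad \Psi(x,t):=\int_{t_0}^t(t-s)\,p(x,s)\dd s.\]
The first equation of \eqref{eq:model} becomes
\begin{equation}\label{eq:free}
h=h^0+\Lambda\Psi,\qquad h^0:=\frac{r^2}{2}-t+w^0,\qquad w^0:=a+(t-t_0)b.
\end{equation}
Note that $\Lambda\Psi=w-w^0\in\X$ and that $h_t=-1+b+\Lambda\Pi$. We also set
\[F:=\Lambda(h-h^0)=-\Delta\Psi,\qquad D(t):=\int_{t_0}^t\int_{\R^n}h^3|\nabla p|^2\dd x\dd s.\]
In Wagner's theory $F$ vanishes outside the wetted ball, so $F$ measures the effect of the gas there.

\begin{lemma}\label{lem:identities}
For $t\in[t_0,T)$,
\begin{gather}
\frac12\|\Lambda^{1/2}\Pi\|_{L^2(\R^n)}^2+\frac{D(t)}{\eps}=\int_{\R^n}(1-b)\,\Pi\dd x,\label{eq:energy}\\
F(r,t)=\frac\eps2\int_{t_0}^t\Big(\frac1{h(r,s)^2}-\frac1{h(r,t_0)^2}\Big)\dd s+3\int_{t_0}^t(t-s)\,\frac{h_rp_r}{h}(r,s)\dd s.\label{eq:F}
\end{gather}
\end{lemma}

\begin{proof}
Multiply the Reynolds equation by $p$ and integrate by parts, which \eqref{eq:decay} allows. This gives
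\[\eps\int_{\R^n}\Pi_t\,(-1+b+\Lambda\Pi)\dd x=-\int_{\R^n}h^3|\nabla p|^2\dd x,\]
and \eqref{eq:energy} follows by integration in time. By \eqref{eq:lap}, $F_{tt}=\frac\eps2(h^{-2})_t+3h_rp_r/h$. Since $F=F_t=0$ at $t_0$, two integrations yield \eqref{eq:F}.
\end{proof}

The third identity is Wagner's condition for the wetted radius, with the gas pressure retained. Let $\mu_A$ be the probability measure on $B_A$ whose density is proportional to $(A^2-|y|^2)^{-1/2}$.

\begin{lemma}\label{lem:wagner}
For $A>0$ and $t\in[t_0,T)$,
\begin{equation}\label{eq:wagner}
\int h\dd\mu_A=\frac{nA^2}{2n+2}-t+\int w^0\dd\mu_A-\kappa_n\int_A^\infty\frac{\Psi_r}{\sqrt{r^2-A^2}}\dd r,
\end{equation}
where $\kappa_1=2/\pi$ and $\kappa_2=1$.
\end{lemma}

\begin{proof}
We integrate \eqref{eq:free} against $\mu_A$. The second moment of $\mu_A$ is $nA^2/(n+1)$. Its density lies in $L^{4/3}(\R^n)$ and $\nabla\Psi\in L^4(\R^n)$, so
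\[\int\Lambda\Psi\dd\mu_A=\int\cR\cdot\nabla\Psi\dd\mu_A=-\int_{\R^n}\nabla\Psi\cdot\cR\mu_A\dd x.\]
It remains to insert the formula for $\cR\mu_A$ from Fact \ref{fact:equilibrium}.
\end{proof}

\section{Touchdown by a barrier method}\label{sec:barrier}
In this section we show that the solution cannot be continued beyond $t=1/2$ when $\eps$ and the data are small. We measure the data in the norm
\[\|\varphi\|_*:=\|\varphi\|_{L^2(B_{1/2})}+\sup_{r\geq1/2}\big(|\varphi|+|\varphi_r|\big).\]
This norm is weak enough near the origin that the data of Theorem \ref{thm:main} become small under \eqref{eq:scaling}. Throughout the section, $h$ is the solution given by Proposition \ref{prop:local}, and we assume
\begin{equation}\label{eq:small}
-1\leq t_0<\frac12,\qquad \|a\|_*+\|b\|_*\leq\eta,\qquad \eps\leq\eps_0.
\end{equation}
The absolute constant $\eta\in(0,1)$ is chosen first, and $\eps_0\leq20^{-4}$ is chosen afterwards. Implicit constants depend on neither. We write
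\[\lambda:=\eps^{1/4},\qquad \omega(d):=d^{1/2}+d^2,\qquad \sigma(d):=\min\{d^{-1/8},d^{-1}\}.\]
Note that $\lambda\leq1/20$, that $\sigma(d)\leq d^{-1/4}$, and that $\|w^0\|_*\leq2\eta$ for $t_0\leq t\leq1/2$.

\subsection{A moving barrier}
Until the last subsection we fix a time $t_1$ such that
\begin{equation}\label{eq:t1}
t_0<t_1<T,\qquad t_1\leq\frac12,\qquad D(t_1)\leq\lambda^2.
\end{equation}
The dissipation accumulated at radius $r$ is the continuous function
\[m(r):=\int_{t_0}^{t_1}(h^3p_r^2)(r,s)\dd s.\]
It satisfies $\int_1^\infty m\dd r\leq\int_{\R^n}m\dd x=D(t_1)\leq\lambda^2$. The following construction is a form of the rising sun lemma of F.~Riesz \cite{Riesz}.

\begin{lemma}\label{lem:barrier}
There is a function $A:[t_0,t_1]\to[1,11/10]$ such that, for $t_0\leq s\leq t\leq t_1$ and $\rho>0$,
\begin{gather}
A(t)-A(s)\geq\frac{t-s}{30},\label{eq:speed}\\
\int_{A(t)}^{A(t)+\rho}m\dd r\leq\lambda\rho.\label{eq:good}
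\end{gather}
\end{lemma}

\begin{proof}
For $r\geq1$ let $\ell(r)=r-\lambda^{-1}\int_1^rm$. Then $\ell(1)=1$, $\ell'\leq1$, and $\ell(r)\geq r-\lambda$. Define
\[A(t):=\max\Big\{r\geq1:\ \ell(r)\leq1+\frac{t-t_0}{30}\Big\}.\]
This function is non-decreasing, and $\ell(A(t))=1+(t-t_0)/30$. Since $t-t_0\leq3/2$, we get $A(t)\leq1+1/20+\lambda\leq11/10$. The bound $\ell'\leq1$ gives \eqref{eq:speed}. By maximality, $\ell(A(t)+\rho)>\ell(A(t))$, which gives \eqref{eq:good}.
\end{proof}

The function $A$ may have jumps. We measure the effect of the gas ahead of it by
\[N(t):=[F(\cdot,t)]_{A(t)},\qquad\text{where}\quad [F]_A:=\sup_{d>0}\frac{\|F\|_{L^4(A+d,\infty)}}{\sigma(d)}.\]
We call a time $t\in[t_0,t_1]$ \emph{admissible} if $N(s)\leq\eta$ for all $s\in[t_0,t)$. Every time before an admissible time is admissible.

These definitions are arranged to close a loop. If $N$ is small, then the positivity of $h$ behind the barrier forces $h\gtrsim\omega(d)$ at distance $d$ ahead of it. Together with \eqref{eq:good}, this lower bound controls $p_r$, and \eqref{eq:F} then shows that $N$ is even smaller. The jumps of $A$ do no harm, because $[F]_A$ is non-increasing in $A$.

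\subsection{Estimates outside a ball}
In this subsection, $t\in[t_0,t_1]$ is fixed, $A=A(t)$, and $d=r-A>0$. Let $K$ and $G$ be the Poisson kernel and the Green function of $\Lambda$ for the exterior of $B_A$, and let $\bK$ and $\bG$ be the corresponding operators (Fact \ref{fact:exterior}). By \eqref{eq:decay}, $N(t)$ is finite, so $\bG|F|$ is finite by Lemma \ref{lem:green} below. Applying \eqref{eq:representation} to $h-h^0$ gives
\begin{equation}\label{eq:decomposition}
h=\bK h+U+\bG F\quad\text{for }r>A,\qquad U:=h^0-\bK h^0.
\end{equation}
The first term is positive. We estimate the other two in turn.

\begin{lemma}\label{lem:U}
There is an absolute constant $c_0>0$ such that, if $\eta$ is small enough,
\[U\geq2c_0\,\omega(d)\qquad\text{and}\qquad|U_r|\lesssim\frac{\omega(d)}{d}.\]
\end{lemma}

\begin{proof}
For $f=r^2/2-t$ we have
\[f-\bK f=\frac{r^2-A^2}{2}+\Big(\frac{A^2}{2}-t\Big)(1-\bK1)+\frac12\bK\big(A^2-|\cdot|^2\big).\]
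The first term is at least $d^2/2$. The second is nonnegative, since $t\leq1/2\leq A^2/2$. The third is positive, and it is $\gtrsim d^{1/2}$ for $d\leq1$ by the formula for $K$. Hence $f-\bK f\geq3c_0\omega(d)$ for an absolute constant $c_0>0$.

Suppose that $d\leq1$. Then $K(x,y)\lesssim d^{1/2}(A^2-|y|^2)^{-1/2}|x-y|^{-n}$. For $|y|<1/2$ this is $\lesssim d^{1/2}$, and for $1/2\leq|y|<A$ we have $|w^0(x)-w^0(y)|\leq2\eta|x-y|$. Also $|f(x)-f(y)|\lesssim|x-y|$. Using \eqref{eq:potential}, we obtain
\begin{equation}\label{eq:difference}
\begin{split}
\int_{B_A}K(x,y)\,|w^0(x)-w^0(y)|\dd y&\lesssim\eta\, d^{1/2},\\
\int_{B_A}K(x,y)\,|h^0(x)-h^0(y)|\dd y&\lesssim d^{1/2}.
\end{split}
\end{equation}
By \eqref{eq:Kbounds}, the first line gives $|w^0-\bK w^0|\lesssim\eta d^{1/2}$. The second line and \eqref{eq:Kbounds}, inserted in
\[\nabla U=\nabla h^0-h^0\,\nabla\bK1+\int_{B_A}\nabla_xK(x,y)\big(h^0(x)-h^0(y)\big)\dd y,\]
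give $|U_r|\lesssim d^{-1/2}$.

If $d\geq1$, then $K(x,y)+|\nabla_xK(x,y)|\lesssim(A^2-|y|^2)^{-1/2}$. Thus $|w^0-\bK w^0|\lesssim\eta$ and $|U_r|\lesssim1+r\lesssim d$. In both cases $U\geq(3c_0-C\eta)\omega(d)$.
\end{proof}

\begin{lemma}\label{lem:green}
Write $N=N(t)$ and $v=\bG F$. For all $d>0$,
\[(\bG|F|)(A+d)\lesssim Nd^{1/2}\qquad\text{and}\qquad\|v_r\|_{L^4(A+d,A+2d)}\lesssim Nd^{-1/4}.\]
\end{lemma}

\begin{proof}
For $|x|=r=A+d$ and $r'=A+d'$, let $g(r,r')$ be the integral of $G(x,\cdot)$ over the sphere $|y|=r'$, which is a sum of two terms if $n=1$. Then $\bG|F|=\int_A^\infty g(r,r')|F(r')|\dd r'$. For $\gamma\in\{1/2,1\}$, both $\operatorname{arcsinh}\zeta$ and $\arctan\zeta$ are $\lesssim\zeta^\gamma$, so
\[G(x,y)\lesssim(d\,d'\,r\,r')^{\gamma/2}|x-y|^{1-n-\gamma}.\]
The sphere lies at distance $|d-d'|$ from $x$. If $n=2$, it meets a disk of radius $\rho$ in a set of length at most $2\pi\rho$. In both dimensions it follows that
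\[g(r,r')\lesssim\Big(\frac{\sqrt{d\,d'\,r\,r'}}{|d-d'|}\Big)^{\gamma},\qquad\gamma\in\{1/2,1\}.\]
By H\"older's inequality, we also have
\begin{equation}\label{eq:L1}
\int_{A+\rho}^{A+2\rho}|F|\dd r'\leq N\sigma(\rho)\rho^{3/4}=N\min\{\rho^{5/8},\rho^{-1/4}\}.
\end{equation}

In the range $d'\geq2d$, take $\gamma=1$ if $d\leq1$ and $\gamma=1/2$ if $d>1$. Either choice gives $g\lesssim d^{1/2}(1+(d')^{-1/2})$. Summing \eqref{eq:L1} over dyadic $\rho$ with the weight $1+\rho^{-1/2}$, we see that this range contributes $\lesssim Nd^{1/2}$. In the range $d'\leq2d$, take $\gamma=1/2$, so that $g\lesssim(rd/|d-d'|)^{1/2}$. By \eqref{eq:L1}, the part $d'\leq d/2$ contributes $\lesssim Nr^{1/2}\min\{d^{5/8},1\}$. By H\"older's inequality, the part $d/2\leq d'\leq2d$ contributes $\lesssim Nr^{1/2}d^{3/4}\sigma(d)$. Both quantities are $\lesssim Nd^{1/2}$, which proves the first estimate.

Extend $v$ by zero to $B_A$. Fix $x_0$ with $|x_0|=A+d_0$, and let $\tilde v(z)=v(x_0+d_0z/4)$. The first estimate gives $|\tilde v(z)|\lesssim Nd_0^{1/2}(1+|z|)^{1/2}$ on $\R^n$. By Fact \ref{fact:exterior}, $\Lambda\tilde v=\tilde F$ in $B_2$, where $\tilde F(z)=(d_0/4)F(x_0+d_0z/4)$. Since $F$ is radial,
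\[\|\tilde F\|_{L^4(B_2)}\lesssim d_0^{3/4}\|F\|_{L^4(A+d_0/2,\infty)}\lesssim Nd_0^{1/2}.\]
Lemma \ref{lem:local} yields $\|\nabla\tilde v\|_{L^4(B_1)}\lesssim Nd_0^{1/2}$. Every sphere about the origin whose radius is within $d_0/8$ of $|x_0|$ meets the ball $|x-x_0|<d_0/4$ in a set of measure $\gtrsim d_0^{n-1}$. As $v$ is radial, we deduce that
\[\|v_r\|_{L^4(A+7d_0/8,\,A+9d_0/8)}\lesssim Nd_0^{-1/4}.\]
A bounded number of these intervals, with $d\leq d_0\leq2d$, cover $(A+d,A+2d)$.
\end{proof}

Combining the two lemmas gives a quantitative Hopf lemma and a bound of Harnack type. The only information that we use about $h$ inside $B_A$ is its sign.

\begin{corollary}\label{cor:hopf}
If $\eta$ is small enough and $N(t)\leq\eta$, then for all $d>0$,
\[h(A+d,t)\geq c_0\,\omega(d)\qquad\text{and}\qquad\Big\|\frac{h_r}{h}(\cdot,t)\Big\|_{L^4(A+d,\infty)}\lesssim d^{-3/4}.\]
\end{corollary}

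\begin{proof}
For small $\eta$, Lemma \ref{lem:green} gives $|v|\leq c_0\omega(d)$. By \eqref{eq:decomposition} and Lemma \ref{lem:U}, $h\geq\bK h+c_0\omega(d)$, and $\bK h>0$. By \eqref{eq:Kbounds}, $|(\bK h)_r|\leq3\,\bK h/d$. Therefore
\[\frac{|h_r|}{h}\lesssim\frac1d+\frac{|v_r|}{d^{1/2}}.\]
The norm of the right-hand side in $L^4(A+\rho,A+2\rho)$ is $\lesssim\rho^{-3/4}$. Summing over dyadic intervals gives the second bound.
\end{proof}

\subsection{Energy estimates}
Let $t$ be admissible, and let $r=A(t)+d$ with $d>0$. By Corollary \ref{cor:hopf} and \eqref{eq:speed},
\begin{equation}\label{eq:history}
h(r,s)\gtrsim\omega(d+t-s)\qquad\text{for }t_0\leq s<t.
\end{equation}
Consequently,
\[\int_{t_0}^t\frac{\mathrm{d}s}{h(r,s)^3}\lesssim\min\{d^{-1/2},d^{-6}\},\qquad \int_{t_0}^t\frac{(t-s)^2}{h(r,s)^3}\dd s\lesssim\min\{1,d^{-6}\}.\]
The Cauchy--Schwarz inequality in time now gives
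\begin{equation}\label{eq:impulse}
\Pi_r(r,t)^2\lesssim m(r)\min\{d^{-1/2},d^{-6}\},\qquad \Psi_r(r,t)^2\lesssim m(r)\min\{1,d^{-6}\}.
\end{equation}

\begin{lemma}\label{lem:energy}
If $t$ is admissible, then $\|\Lambda^{1/2}\Pi(\cdot,t)\|_{L^2(\R^n)}\lesssim1$ and $D(t)\lesssim\eps$.
\end{lemma}

\begin{proof}
For $r\geq2$ we have $r-A(t)\gtrsim r$. Integrating \eqref{eq:impulse} from infinity and using $\int_1^\infty m\dd r\leq1$, we find $|\Pi(r,t)|\lesssim r^{-5/2}$ for $r\geq2$. This bound is integrable over $\R^n\setminus B_2$.

Write $E=\|\Lambda^{1/2}\Pi\|_{L^2(\R^n)}$, and recall that $E^2$ is a constant multiple of the double integral of $|\Pi(x)-\Pi(y)|^2|x-y|^{-n-1}$. Integrating
\[\Pi(x)^2\leq2|\Pi(x)-\Pi(y)|^2+2\Pi(y)^2\]
over $x\in B_2$ and $y\in B_3\setminus B_2$ gives $\|\Pi\|_{L^2(B_2)}\lesssim1+E$. Since $\|b\|_*\leq1$, the identity \eqref{eq:energy} yields $E^2/2+D(t)/\eps\lesssim1+E$, and both bounds follow.
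\end{proof}

The energy controls the velocity $h_t$ only in a negative Sobolev norm. Ahead of the barrier we can do better.

\begin{corollary}\label{cor:velocity}
If $t$ is admissible, $d>0$, and $J\subset[A(t)+d,\infty)$ is a bounded interval, then
\[\|h_t(\cdot,t)\|_{L^2(J)}\lesssim|J|^{1/2}+d^{-1/2}.\]
\end{corollary}

\begin{proof}
We have $h_t=-1+b+\Lambda\Pi$ and $|b|\leq1$ on $J$, so it suffices to bound $\Lambda\Pi$. In the singular integral \eqref{eq:singular}, separate $|z|<d/2$ from $|z|\geq d/2$, and write $\Lambda=\Lambda_<+\Lambda_>$ accordingly. Both parts have symbols between $0$ and $|\xi|$. The symbol of $\Lambda_>$ is also $\lesssim1/d$, hence $\lesssim(|\xi|/d)^{1/2}$. Lemma \ref{lem:energy} thus gives $\|\Lambda_>\Pi\|_{L^2(\R^n)}\lesssim d^{-1/2}$.

For $r\geq A(t)+d$ we have $\Lambda_<\Pi=\Lambda_<\widetilde\Pi$, where $\widetilde\Pi(r)=\Pi(\max\{r,A(t)+d/2\},t)$. By \eqref{eq:impulse},
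\[\|\Lambda_<\widetilde\Pi\|_{L^2(\R^n)}^2\leq\|\nabla\widetilde\Pi\|_{L^2(\R^n)}^2\lesssim D(t_1)\min\{d^{-1/2},d^{-6}\}\leq d^{-1}.\]
Since $J\subset[1,\infty)$, the norm of $L^2(J)$ is dominated by that of $L^2(\R^n)$.
\end{proof}

\subsection{Estimates of the pressure gradient}
We now use \eqref{eq:good}. Fix an admissible time $t$. For $\rho>0$, define
\begin{align*}
I_\rho&:=\{s\in[t_0,t):\ t-s\leq\rho\},\\
J_\rho(s)&:=\big\{r\in[A(t),A(t)+2\rho]:\ r-A(t)+t-s\geq\rho/2\big\}.
\end{align*}
The interval $J_\rho(s)$ has length between $3\rho/2$ and $2\rho$. By \eqref{eq:speed}, its points satisfy $r-A(s)\geq\rho/60$, and in particular $r\gtrsim\rho$. Corollaries \ref{cor:hopf} and \ref{cor:velocity}, applied at a time $s\in I_\rho$, therefore show that on $J=J_\rho(s)$,
\begin{equation}\label{eq:box}
h\gtrsim\omega(\rho),\qquad\Big\|\frac{h_r}{h}\Big\|_{L^4(J)}+\Big\|\frac1r\Big\|_{L^4(J)}\lesssim\rho^{-3/4},\qquad\|h_t\|_{L^2(J)}\lesssim\frac{1+\rho}{\rho^{1/2}}.
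\end{equation}

\begin{lemma}\label{lem:pressure}
If $t$ is admissible, then for every $\rho>0$,
\[\int_{I_\rho}\|p_r(\cdot,s)\|_{L^\infty(J_\rho(s))}\dd s\lesssim\lambda^{1/2}\min\{\rho^{-3/8},\rho^{-3}\}.\]
\end{lemma}

\begin{proof}
For $s\in I_\rho$, write $J=J_\rho(s)$, $Y(s)=\|p_r\|_{L^2(J)}$, and $Z(s)=\|p_r\|_{L^\infty(J)}$. By \eqref{eq:box} and \eqref{eq:good},
\begin{equation}\label{eq:Y}
\int_{I_\rho}Y^2\dd s\lesssim\frac{1}{\omega(\rho)^3}\int_{A(t)}^{A(t)+2\rho}m\dd r\lesssim\frac{\lambda\rho}{\omega(\rho)^3}.
\end{equation}
The functions $h_r/h$ and $1/r$ have norm $\lesssim\rho^{-1/2}$ in $L^2(J)$. Expressing $p_{rr}$ by \eqref{eq:lap} and using \eqref{eq:box}, we get
\[Z^2\leq\frac{Y^2}{|J|}+2\int_J|p_rp_{rr}|\dd r\lesssim\frac{Y^2}{\rho}+\frac{YZ}{\rho^{1/2}}+\frac{\eps(1+\rho)}{\rho^{1/2}\omega(\rho)^3}\,Y.\]
Young's inequality absorbs the middle term, and so
\begin{equation}\label{eq:Z}
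Z\lesssim\rho^{-1/2}\,Y+\Big(\frac{\eps(1+\rho)}{\rho^{1/2}\omega(\rho)^3}\Big)^{1/2}Y^{1/2}.
\end{equation}

If $\rho\leq1$, we use $\omega(\rho)^3\geq\rho^{3/2}$ and $|I_\rho|\leq\rho$. By \eqref{eq:Y} and H\"older's inequality, $\int_{I_\rho}Y\lesssim\lambda^{1/2}\rho^{1/4}$ and $\int_{I_\rho}Y^{1/2}\lesssim\lambda^{1/4}\rho^{5/8}$. Then \eqref{eq:Z} gives
\[\int_{I_\rho}Z\dd s\lesssim\lambda^{1/2}\rho^{-1/4}+\eps^{1/2}\lambda^{1/4}\rho^{-3/8}.\]
If $\rho\geq1$, we use $\omega(\rho)^3\geq\rho^6$ and $|I_\rho|\leq3/2$. Now $\int_{I_\rho}Y\lesssim\lambda^{1/2}\rho^{-5/2}$ and $\int_{I_\rho}Y^{1/2}\lesssim\lambda^{1/4}\rho^{-5/4}$, and hence
\[\int_{I_\rho}Z\dd s\lesssim\lambda^{1/2}\rho^{-3}+\eps^{1/2}\lambda^{1/4}\rho^{-4}.\]
Since $\eps^{1/2}=\lambda^2$, the claim holds in both cases.
\end{proof}

\begin{corollary}\label{cor:improve}
If $t$ is admissible, then $N(t)\lesssim\lambda^{1/2}$. In particular, $N(t)\leq\eta/2$ if $\eps_0$ is small enough.
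\end{corollary}

\begin{proof}
Denote the two terms in \eqref{eq:F} by $F_1$ and $F_2$. By \eqref{eq:history}, at $r=A(t)+d$,
\[|F_1|\lesssim\eps\int_{t_0}^t\frac{\mathrm{d}s}{\omega(d+t-s)^2}\lesssim
\begin{cases}\eps\log(2/d),&d\leq1,\\ \eps\, d^{-4},&d\geq1.\end{cases}\]
Here the contribution of $h(r,t_0)^{-2}$ is covered because $\omega(d+t-t_0)\geq\omega(d+t-s)$. It follows that $\|F_1\|_{L^4(A(t)+d,\infty)}\lesssim\eps\,\sigma(d)$.

To estimate $F_2$, let $r>A(t)+d$ and $s\in[t_0,t)$. There is a number $\rho=2^jd$ with $j\geq1$ such that $\rho/2\leq r-A(t)+t-s\leq\rho$. For this $\rho$ we have $s\in I_\rho$ and $r\in J_\rho(s)$. By Minkowski's inequality, \eqref{eq:box}, and Lemma \ref{lem:pressure},
\begin{align*}
\|F_2\|_{L^4(A(t)+d,\infty)}&\leq3\sum_{\rho=2^jd,\ j\geq1}\rho\int_{I_\rho}\Big\|\frac{h_r}{h}\Big\|_{L^4(J_\rho(s))}\|p_r\|_{L^\infty(J_\rho(s))}\dd s\\
&\lesssim\lambda^{1/2}\sum_{\rho=2^jd,\ j\geq1}\min\{\rho^{-1/8},\rho^{-11/4}\}\lesssim\lambda^{1/2}\sigma(d).\qedhere
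\end{align*}
\end{proof}

\subsection{Propagation in time}
The next step is the one that distinguishes a positive solution from Wagner's solution, whose edge does cross the barrier. It uses the regularity of the pressure up to time $t_1$, but only qualitatively.

\begin{proposition}\label{prop:propagation}
Every time in $[t_0,t_1]$ is admissible.
\end{proposition}

\begin{proof}
By \eqref{eq:decay}, $|F_t|=|\Delta\Pi|\leq C_h(1+r)^{-6}$ on $[t_0,t_1]$. Since $A$ is increasing, for $t_0\leq t\leq t'\leq t_1$ we have
\begin{equation}\label{eq:semicontinuity}
N(t')\leq[F(\cdot,t')]_{A(t)}\leq N(t)+C_h(t'-t).
\end{equation}
The time $t_0$ is admissible, and by definition so is the supremum $t_*$ of all admissible times. Corollary \ref{cor:improve} gives $N(t_*)\leq\eta/2$. If $t_*<t_1$, then \eqref{eq:semicontinuity} shows that $N\leq\eta$ on an interval $[t_*,t_*+\delta]$ with $\delta>0$, contrary to the definition of $t_*$.
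\end{proof}

\subsection{An upper bound for the lifespan}
It remains to remove the assumption on $D(t_1)$ and to let Wagner's edge overtake the barrier.

\begin{theorem}\label{thm:small}
There are absolute constants $\eta,\eps_0,c_1>0$ such that \eqref{eq:small} implies $T\leq1/2$ and
\[h(r,t)\geq c_1r^2\qquad\text{for }r\geq2,\ t_0\leq t<T.\]
\end{theorem}

\begin{proof}
For any $t_1$ satisfying \eqref{eq:t1}, Proposition \ref{prop:propagation} and Lemma \ref{lem:energy} give $D(t_1)\lesssim\eps=\lambda^4$. Thus $D(t_1)\leq\lambda^2/2$ if $\eps_0$ is small. The function $D$ is continuous and vanishes at $t_0$. Hence \eqref{eq:t1} holds for every $t_1\in(t_0,T)$ with $t_1\leq1/2$.

Suppose that $T>1/2$. Take $t=t_1=1/2$ and $A=A(t_1)$. By \eqref{eq:good} and the Cauchy--Schwarz inequality, $\int_A^{A+\rho}m^{1/2}\dd r\leq\lambda^{1/2}\rho$ for all $\rho>0$. Since $t$ is admissible, \eqref{eq:impulse} and a dyadic decomposition give
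\[\int_A^\infty\frac{|\Psi_r|}{\sqrt{r^2-A^2}}\dd r\lesssim\lambda^{1/2}\sum_{\rho=2^j,\ j\in\mathbb{Z}}\rho^{1/2}\min\{1,\rho^{-3}\}\lesssim\lambda^{1/2}.\]
The density of $\mu_A$ is bounded on $B_{1/2}$, so $\int|w^0|\dd\mu_A\lesssim\eta$. Finally, $nA^2/(2n+2)\leq A^2/3\leq121/300$. Lemma \ref{lem:wagner} now yields
\[0<\int h\dd\mu_A\leq\frac{121}{300}-\frac12+C\eta+C\lambda^{1/2}.\]
The right-hand side is negative if $\eta$ and $\eps_0$ are small. This contradiction shows that $T\leq1/2$.

Given $t\in[t_0,T)$, choose $t_1\in(t,T)$. Then $N(t)\leq\eta$ by Proposition \ref{prop:propagation}, and Corollary \ref{cor:hopf} gives $h(r,t)\geq c_0(r-11/10)^2\gtrsim r^2$ for $r\geq2$.
\end{proof}

\section{Time and location of touchdown}\label{sec:scales}

\subsection{The approach to the wall}
To obtain bounds that are uniform in the release height, we check that an undisturbed drop is hardly deformed until it is close to the wall.

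\begin{lemma}\label{lem:approach}
There is an absolute constant $\eps_1>0$ with the following property. If $\eps\leq\eps_1$ and $-\infty\leq t_0<-1$, then there is a unique solution with $w=w_t=0$ at $t_0$, and it exists up to and including $t=-1$. For $t\leq-1$ it satisfies
\[\|w\|_{\X}+\|w_t\|_{\X}\lesssim\eps|t|^{-1/4},\qquad h\geq\frac{r^2}{4}.\]
For $t_0=-\infty$, the initial condition means that $\|w\|_{\X}+\|w_t\|_{\X}\to0$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1]$ such that $\|w\|_{\X}\leq\delta$ implies $\|w\|_{L^\infty}\leq1/2$, and let
\[\mathcal{B}=\{(w,u)\in\X\times\X:\ \|w\|_{\X}+\|u\|_{\X}\leq\delta\}.\]
For $t\leq-1$, the function $f=r^2/2+|t|$ is at least $1$, so $h=f+w\geq f/2$ on $\mathcal B$. We write
\[\Phi(t,w,u)=\eps\,\cR\cdot\Big[\frac{x}{f^3}\,Q(t,w,u)\Big],\qquad Q:=\Big(1+\frac wf\Big)^{-3}\Big(\bM(u)-\frac1n\Big).\]
The spatial derivatives of $1/f$ up to order three are bounded uniformly for $t\leq-1$. Thus $Q(t,\cdot,\cdot)$ is bounded and Lipschitz from $\mathcal B$ into the algebra $\R\oplus W^{3,4}(\R^n)$, uniformly in $t$. Moreover, $|\nabla^j(xf^{-3})|\lesssim f^{-5/2}$ for $0\leq j\leq3$, so
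\[\|xf^{-3}\|_{W^{3,4}(\R^n)}\lesssim|t|^{-5/2+n/8}\leq|t|^{-9/4}.\]
Hence both the supremum and the Lipschitz constant of $\Phi(t,\cdot,\cdot):\mathcal B\to\X$ are $\lesssim\eps|t|^{-9/4}$. Since $\int_{-\infty}^t(1+t-s)|s|^{-9/4}\dd s\lesssim|t|^{-1/4}$, for small $\eps$ the map
\[(w,u)\longmapsto\Big(\int_{t_0}^t(t-s)\,\Phi(s,w,u)\dd s,\ \int_{t_0}^t\Phi(s,w,u)\dd s\Big)\]
is a contraction of the space of continuous $\mathcal B$-valued paths with the supremum norm. Its fixed point is a solution with the stated bounds.

Uniqueness for finite $t_0$ is part of Proposition \ref{prop:local}. For $t_0=-\infty$, any solution with the required limit takes values in $\mathcal B$ on some interval $(-\infty,t']$, and it is a fixed point of the same contraction there. It therefore agrees with our solution up to $t'$, and afterwards by Proposition \ref{prop:local}.
\end{proof}

\subsection{Rescaling}
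The main theorem now follows by reducing each case to Theorem \ref{thm:small}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness are given by Proposition \ref{prop:local}. We apply the scaling \eqref{eq:scaling} and let $L\to\infty$. Then $\eps/L^3\to0$ and $t_0/L^2\to0$. Since $a$ and $a_r$ are bounded, $\|L^{-2}a(L\,\cdot)\|_*\to0$. Since $b$ is bounded and both $b$ and $rb_r$ vanish at infinity, $\|b(L\,\cdot)\|_*\to0$. Hence the rescaled solution satisfies \eqref{eq:small} for some $L$. In the original variables, Theorem \ref{thm:small} gives
\begin{equation}\label{eq:final}
T\leq\frac{L^2}{2},\qquad h\geq c_1r^2\quad\text{for }r\geq R:=2L,\ t<T.
\end{equation}
This proves (1).

If the lower limit in (2) were positive, then \eqref{eq:final} would bound $h/(1+r^2)$ below by a positive constant on $[t_0,T)$, contrary to Proposition \ref{prop:local}. Next, the function $H(t)=\min_xh(x,t)$ is locally Lipschitz. At almost every $t$, its derivative equals the value of $h_t$ at a minimum point. There $\nabla h=0$, and so $\eps h_t=H^3\Delta p$. Thus $(H^{-2})'\leq2\eps^{-1}\|\Delta p\|_{L^\infty}$. Since $H^{-2}$ is unbounded near $T$, the integral in (2) diverges.

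For (3) and (4), let $-\infty\leq t_0<0$ and $a=b=0$. Because $\|\cdot\|_*\lesssim\|\cdot\|_{\X}$, we can fix an absolute constant $\eps_2\leq\min\{\eps_0,\eps_1\}$ such that the solutions of Lemma \ref{lem:approach} with parameter $\eps_2$ satisfy $\|w\|_*+\|w_t\|_*\leq\eta$ at $t=-1$. Take $L=(\eps/\eps_2)^{1/3}$, so that the rescaled parameter is $\eps_2$. If $t_0/L^2\geq-1$, Theorem \ref{thm:small} applies directly. Otherwise, Lemma \ref{lem:approach} provides the unique rescaled solution up to time $-1$, and Theorem \ref{thm:small} applies with $-1$ as the initial time. In both cases $T>-L^2$ and \eqref{eq:final} holds. Hence $|T|\leq C\eps^{2/3}$ and $R\leq C\eps^{1/3}$, and (2) follows as before.
\end{proof}

\appendix

\section{Facts about the half-Laplacian}
Throughout, $n\in\{1,2\}$. We use the representation
\begin{equation}\label{eq:singular}
\Lambda u(x)=\frac{1}{n\pi}\,\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(x+z)}{|z|^{n+1}}\dd z.
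\end{equation}

\subsection{The exterior of a ball}
The following kernels go back to M.~Riesz; see \cite{BGR,Lan}. The formulas for the exterior of a ball are the Kelvin transforms of those for the ball \cite{BZ}, and \eqref{eq:representation} is Dynkin's formula for the Cauchy process stopped on entering $B_A$.

\begin{fact}\label{fact:exterior}
Let $A>0$ and $|x|>A$. For $|y|<A$, set
\[K(x,y)=\frac{1}{\pi^n}\Big(\frac{|x|^2-A^2}{A^2-|y|^2}\Big)^{1/2}\frac{1}{|x-y|^n}.\]
For $|y|>A$, set $\zeta=\sqrt{(|x|^2-A^2)(|y|^2-A^2)}\big/(A|x-y|)$ and
\[G(x,y)=\frac{\operatorname{arcsinh}\zeta}{\pi}\quad(n=1),\qquad G(x,y)=\frac{\arctan\zeta}{\pi^2|x-y|}\quad(n=2).\]
Define $\bK u(x)=\int_{|y|<A}K(x,y)u(y)\dd y$ and $\bG F(x)=\int_{|y|>A}G(x,y)F(y)\dd y$. Suppose that $u\in C^2(\R^n)$ vanishes at infinity together with its first two derivatives, and that $\bG|\Lambda u|$ is finite. Then
\begin{equation}\label{eq:representation}
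u=\bK u+\bG(\Lambda u)\qquad\text{for }|x|>A.
\end{equation}
The function $v=\bG(\Lambda u)$, extended by zero, satisfies $\Lambda v=\Lambda u$ in $|x|>A$. Moreover, $\bK1=1$ if $n=1$, and $\bK1=\frac2\pi\arcsin(A/|x|)$ if $n=2$.
\end{fact}

For $1\leq A\leq11/10$ and $d=|x|-A$, these formulas give
\begin{equation}\label{eq:Kbounds}
|\nabla_xK|\leq\frac{3K}{d},\qquad0\leq1-\bK1\lesssim d^{1/2},\qquad|\nabla\bK1|\lesssim d^{-1/2}.
\end{equation}

\subsection{The equilibrium measure}
The measure $\mu_A$ is the classical equilibrium charge on a segment in the plane ($n=1$) or on a disk in space ($n=2$); see \cite{Lan}.

\begin{fact}\label{fact:equilibrium}
Let $V$ be the convolution of $\mu_A$ with the fundamental solution of $\Lambda$, which is $-\pi^{-1}\log|x|$ for $n=1$ and $(2\pi|x|)^{-1}$ for $n=2$. Then $V$ is continuous, it is constant on $B_A$, and for $r\geq A$,
\[V=-\frac1\pi\log\frac{r+\sqrt{r^2-A^2}}{2}\quad(n=1),\qquad V=\frac{1}{2\pi A}\arcsin\frac Ar\quad(n=2).\]
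In particular, $\cR\mu_A=-\nabla V$ vanishes in $B_A$ and equals $x\big/\big(n\pi r^n\sqrt{r^2-A^2}\big)$ for $r>A$.
\end{fact}

By direct integration if $n=1$, and by the formula for $V$ if $n=2$, for all $x\in\R^n$ we have
\begin{equation}\label{eq:potential}
\int_{B_A}\frac{|x-y|^{1-n}}{\sqrt{A^2-|y|^2}}\dd y\leq\pi^2.
\end{equation}

\subsection{A local gradient estimate}

\begin{lemma}\label{lem:local}
Suppose that $|v(z)|\leq S(1+|z|)^{1/2}$ on $\R^n$, and that $\Lambda v=F$ in $B_2$ in the sense of distributions, with $F\in L^4(B_2)$. Then
\[\|\nabla v\|_{L^4(B_1)}\lesssim\|F\|_{L^4(B_2)}+S.\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B_{3/2})$ with $\chi=1$ on $B_1$. Let $v_1$ be the restriction of $v$ to $B_2$, extended by zero, and let $v_2=v-v_1$. Then
\[\Lambda(\chi v)=\chi F-\chi\Lambda v_2+[\Lambda,\chi]v_1.\]
By \eqref{eq:singular}, $|\Lambda v_2|\lesssim S$ on $B_{3/2}$. The commutator $[\Lambda,\chi]$ is bounded on $L^4(\R^n)$ by Calder\'on's theorem \cite{Cal}. Hence $\|\Lambda(\chi v)\|_{L^4(\R^n)}\lesssim\|F\|_{L^4(B_2)}+S$. The claim follows because $\nabla(\chi v)=-\cR\Lambda(\chi v)$ and $\cR$ is bounded on $L^4(\R^n)$.
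\end{proof}

\begin{thebibliography}{GVHW15}

\bibitem[BGR61]{BGR} R.~M. Blumenthal, R.~K. Getoor, and D.~B. Ray. On the distribution of first hits for the symmetric stable processes. \emph{Trans. Amer. Math. Soc.}, 99:540--554, 1961.

\bibitem[B\.Z06]{BZ} K. Bogdan and T. \.Zak. On Kelvin transformation. \emph{J. Theoret. Probab.}, 19:89--120, 2006.

\bibitem[Cal65]{Cal} A.~P. Calder\'on. Commutators of singular integral operators. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 53:1092--1099, 1965.

\bibitem[DJ11]{DJ} L. Duchemin and C. Josserand. Curvature singularity and film-skating during drop impact. \emph{Phys. Fluids}, 23:091701, 2011.

\bibitem[GH16]{GH} C. Grandmont and M. Hillairet. Existence of global strong solutions to a beam--fluid interaction system. \emph{Arch. Ration. Mech. Anal.}, 220:1283--1333, 2016.

\bibitem[GVH10]{GVH} D. G\'erard-Varet and M. Hillairet. Regularity issues in the problem of fluid structure interaction. \emph{Arch. Ration. Mech. Anal.}, 195:375--407, 2010.

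\bibitem[GVHW15]{GVHW} D. G\'erard-Varet, M. Hillairet, and C. Wang. The influence of boundary conditions on the contact problem in a 3D Navier--Stokes flow. \emph{J. Math. Pures Appl.}, 103:1--38, 2015.

\bibitem[Hil07]{Hil} M. Hillairet. Lack of collision between solid bodies in a 2D incompressible viscous flow. \emph{Comm. Partial Differential Equations}, 32:1345--1371, 2007.

\bibitem[HOW91]{HOW} S.~D. Howison, J.~R. Ockendon, and S.~K. Wilson. Incompressible water-entry problems at small deadrise angles. \emph{J. Fluid Mech.}, 222:215--230, 1991.

\bibitem[HP10]{HP} P.~D. Hicks and R. Purvis. Air cushioning and bubble entrapment in three-dimensional droplet impacts. \emph{J. Fluid Mech.}, 649:135--163, 2010.

\bibitem[HT09]{HT} M. Hillairet and T. Takahashi. Collisions in three-dimensional fluid structure interaction problems. \emph{SIAM J. Math. Anal.}, 40:2451--2477, 2009.

\bibitem[JT16]{JT} C. Josserand and S.~T. Thoroddsen. Drop impact on a solid surface. \emph{Annu. Rev. Fluid Mech.}, 48:365--391, 2016.

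\bibitem[KRM$^+$12]{Kol} J.~M. Kolinski, S.~M. Rubinstein, S. Mandre, M.~P. Brenner, D.~A. Weitz, and L. Mahadevan. Skating on a film of air: drops impacting on a surface. \emph{Phys. Rev. Lett.}, 108:074503, 2012.

\bibitem[Lan72]{Lan} N.~S. Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem[MMB09]{MMB09} S. Mandre, M. Mani, and M.~P. Brenner. Precursors to splashing of liquid droplets on a solid surface. \emph{Phys. Rev. Lett.}, 102:134502, 2009.

\bibitem[MMB10]{MMB10} M. Mani, S. Mandre, and M.~P. Brenner. Events before droplet splashing on a solid surface. \emph{J. Fluid Mech.}, 647:163--185, 2010.

\bibitem[Moo21]{Moore} M.~R. Moore. Introducing pre-impact air-cushioning effects into the Wagner model of impact theory. arXiv:2101.01794, 2021.

\bibitem[PS04]{PS} R. Purvis and F.~T. Smith. Air-water interactions near droplet impact. \emph{European J. Appl. Math.}, 15:853--871, 2004.

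\bibitem[Rie32]{Riesz} F. Riesz. Sur un th\'eor\`eme de maximum de MM. Hardy et Littlewood. \emph{J. London Math. Soc.}, 7:10--13, 1932.

\bibitem[SLW03]{SLW} F.~T. Smith, L. Li, and G.~X. Wu. Air cushioning with a lubrication/inviscid balance. \emph{J. Fluid Mech.}, 482:291--318, 2003.

\bibitem[TW26]{TW} K. Tawri and N. Ward. Finite-time contact in fluid-elastic structure interaction: Navier-slip coupling condition. arXiv:2604.06362, 2026.

\bibitem[Wag32]{Wag} H. Wagner. \"Uber Sto\ss- und Gleitvorg\"ange an der Oberfl\"ache von Fl\"ussigkeiten. \emph{Z. Angew. Math. Mech.}, 12:193--215, 1932.

\bibitem[XZN05]{XZN} L. Xu, W.~W. Zhang, and S.~R. Nagel. Drop splashing on a dry smooth surface. \emph{Phys. Rev. Lett.}, 94:184505, 2005.

\end{thebibliography}

\end{document}
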